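\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}

\begin{document}
\title{A short proof of the energy scaling law for a martensitic nucleus in geometrically linear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conti, Diermeier, Melching and Zwicknagl determined, up to a universal factor, the minimal energy of a rectangular two-variant martensitic nucleus surrounded by austenite. Their law involves four parameters and has eight regimes. We give a short, self-contained proof for the full range of parameters. In the lower bound, the microstructure is treated by one inequality for difference quotients, applied at a length scale selected by averaging. In the upper bound, one trace estimate accounts for the austenite in all regimes.
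\end{abstract}

\section{Introduction}
When martensite nucleates in a shape-memory alloy, it can fit into the surrounding austenite by mixing several variants on a fine scale \cite{BJ}. Fine mixtures cost interfacial energy, and coarse ones cost elastic energy. Since the work of Kohn and M\"uller \cite{KM92,KM94}, this competition has been studied through the dependence of the minimal energy on the material parameters. One bounds the minimum from above by constructions and from below by arguments valid for every displacement.

We are concerned with the planar model of Conti, Diermeier, Melching and Zwicknagl \cite{CDMZ}. The nucleus occupies $\Omega:=(0,2L)\times(0,1)$, and the rest of the plane is austenite. A displacement $u\in W^{1,2}_\loc(\R^2;\R^2)$ has strain $e(u):=\frac12(\nabla u+\nabla u^T)$ and energy
\begin{equation}\label{eq:J}
J(u):=\mu\int_{\R^2\setminus\Omega}|e(u)|^2\dd x+\int_\Omega\dist^2(e(u),K)\dd x+\eps|D^2u|(\Omega),
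\end{equation}
where
\[
K:=\left\{\frac z2\begin{pmatrix}0&1\\1&0\end{pmatrix}:z\in K_0\right\},\qquad K_0:=\{\theta,\theta-1\}.
\]
The last term in \eqref{eq:J} is $+\infty$ unless $\nabla u\in BV(\Omega)$. The parameter $\mu$ is the relative stiffness of the austenite, $\eps$ is the cost of an interface per unit length, and $\theta$ is the volume fraction of the minority variant in a mixture with zero mean strain. Our purpose is to give a simpler proof of the main theorem of \cite{CDMZ}.

\begin{thrm}[{\cite[Theorem 1.1]{CDMZ}}]\label{th:main}
There is a universal constant $c>0$ such that
\[
\frac1c\,\calI\le\min_uJ(u)\le c\,\calI
\]
whenever $\mu>0$, $\eps>0$, $0<\theta\le\frac12$ and $L\ge\frac12$. Here $\calI:=\min\{\calI_1,\dots,\calI_8\}$, with
\begin{align*}
\calI_1&:=\theta^2L&&\text{(constant)},\\
\calI_2&:=\mu\theta^2\ln(3+L)&&\text{(affine)},\\
\calI_3&:=\mu\theta^2\ln(3+\tfrac L\mu)+\eps\theta&&\text{(linear interpolation)},\\
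\calI_4&:=\mu\theta^2\ln(3+\tfrac{\eps L}{\mu\theta^2})+\mu\theta^2\ln(3+\tfrac{\eps}{\mu^2\theta^2})+\eps^{1/2}\theta^{3/2}&&\text{(single truncated branching)},\\
\calI_5&:=\mu\theta^2\ln(3+\tfrac{\eps L}{\mu\theta^2})+\mu\theta^2\ln(3+\tfrac\theta\mu)&&\text{(corner laminate)},\\
\calI_6&:=\eps^{2/3}\theta^{2/3}L^{1/3}+\eps L&&\text{(branching)},\\
\calI_7&:=\mu^{1/2}\eps^{1/2}\theta L^{1/2}\ln^{1/2}(3+\tfrac1{\theta^2})+\eps L&&\text{(laminate)},\\
\calI_8&:=\mu^{1/2}\eps^{1/2}\theta L^{1/2}\ln^{1/2}(3+\tfrac{\eps}{\mu^3\theta^2L})+\eps L&&\text{(two-scale branching)}.
\end{align*}
\end{thrm}
\begin{proof}
The two inequalities are Theorems \ref{th:ub} and \ref{th:lb}. To see that the minimum is attained, take a minimizing sequence. After subtracting infinitesimal rigid motions, Korn's inequality bounds it in $W^{1,2}_\loc$, and its gradients are bounded in $BV(\Omega)$. A subsequence converges weakly in $W^{1,2}_\loc$, with gradients converging in $L^1(\Omega)$ and almost everywhere in $\Omega$. Each term of $J$ is lower semicontinuous along it.
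\end{proof}

\subsection{Comparison to the literature and new contributions}
The scalar model of \cite{KM92,KM94} describes a single austenite/martensite interface. Its scaling law was extended to further parameter ranges in \cite{C06,Z14,CZ}. In particular, Conti and Zwicknagl \cite{CZ} found the two-scale branching regime and the logarithms in $\calI_7$ and $\calI_8$. A geometrically nonlinear version was studied in \cite{CC}, and two-well problems in other domains are treated in \cite{GRTZ,CM}. The only proof of Theorem \ref{th:main} known to us is the original one.

Most of that proof is spent on the lower bound \cite[Section 3]{CDMZ}. Large and small $\theta$ are handled by different methods. For small $\theta$, several exceptional families of slices are discarded, and a logarithmic test function in the manner of \cite{CZ} is fitted to the minority phase on a remaining slice. This function needs different boundary corrections for $\mu\le\theta$ and for $\mu>\theta$. The second logarithm in $\calI_4$ is obtained by a further test function argument. The present proof differs in three respects.
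\begin{itemize}
\item The arguments just described are replaced by Lemma \ref{lem:key}, which holds for all $\theta$ and $\mu$. It is proved by integrating a pointwise quadratic inequality for difference quotients over all slices at once. The logarithms in $\calI_7$ and $\calI_8$, and the second one in $\calI_4$, then arise in the same way, by selecting a scale at which the Gagliardo integrand of the boundary trace is small.
\item The auxiliary lengths in the lower bound are defined in terms of the energy of the given displacement. This leaves two main cases, according to whether that energy is large or small compared with $\eps L$.
\item In the upper bound, a piecewise affine map unfolds the exterior of a half-strip onto a half-plane. No explicit field in the austenite is then needed. Inside the nucleus we write the interfaces through minima of two functions, so that the constraint on the slope holds automatically.
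\end{itemize}

Several ideas come from \cite{CDMZ} and are reproved here. They are the use of Korn's inequality on overlapping half-planes, the slanted slices (which go back to \cite{ACD}), the far-field argument of Subsection \ref{sec:far}, and the transport of $u_1$ along thin horizontal layers in Subsection \ref{sec:hor}. The patterns in the upper bound are those of \cite{KM94,C06,Z14,CZ,CDMZ}. Finite differences and real-space interpolation arguments have been used for other microstructure problems, see for example \cite{S,CO}. Lemma \ref{lem:ext}(ii) is an elementary inequality of Brezis--Gallouet type \cite{BG}, and Proposition \ref{prop:hor}(i) uses the familiar Modica--Mortola balance \cite{M}. The nontrivial results quoted without proof are Korn's inequality, the trace theorem, and the basic compactness and slicing properties of Sobolev and $BV$ functions.

\subsection{Notation}
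We write $a\lesssim b$ if $a\le cb$ for a universal constant $c$, and $a\sim b$ if $a\lesssim b\lesssim a$. The Lebesgue measure of a set $A$ is $|A|$, and $x_+:=\max\{x,0\}$. For $x,y\ge0$ and fixed $c,p>0$ we often use
\begin{equation}\label{eq:log}
\ln(3+xy)\le\ln(3+x)+\ln(3+y),\qquad \ln(3+cx^p)\sim\ln(3+x)\lesssim1+x,
\end{equation}
with constants depending on $c$ and $p$. We abbreviate
\[
\ell:=\frac{\mu\theta^2}{\eps},\qquad Y:=\frac{\eps}{\mu^3\theta^2L}=\frac1{\mu^2\ell L}.
\]
The logarithms in $\calI_4$ are thus $\ln(3+L/\ell)$ and $\ln(3+1/(\mu\ell))$.

\medskip\noindent\textbf{Korn's inequality.}
If $H$ is a half-plane, $u\in W^{1,2}_\loc(\R^2;\R^2)$ and $e(u)\in L^2(H)$, then there is a skew-symmetric matrix $A$ with $\|\nabla u-A\|_{L^2(H)}\lesssim\|e(u)\|_{L^2(H)}$, see \cite{KO}.

\medskip\noindent\textbf{The $H^{1/2}$-seminorm.}
For a scalar or vector function $f$ on $\R$ let
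\[
\omega_f(h):=\int_\R|f(s+h)-f(s)|^2\dd s,\qquad [f]^2:=\int_0^\infty\frac{\omega_f(h)}{h^2}\dd h .
\]
The function $\omega_f^{1/2}$ is subadditive. Averaging $\omega_f(h)\le2\omega_f(t)+2\omega_f(h-t)$ over $t\in(0,h)$ gives the second of the two bounds
\begin{equation}\label{eq:omega}
\omega_f(jh)\le j^2\omega_f(h)\quad(j=1,2,\dots),\qquad \omega_f(h)\le4h[f]^2 .
\end{equation}
Let $\R^2_+:=\R\times(0,\infty)$. Gagliardo's trace theorem \cite{G}, \cite[Chapter 18]{L} states that the trace $f$ of a function $g\in W^{1,2}_\loc(\overline{\R^2_+})$ satisfies $[f]\lesssim\|\nabla g\|_{L^2(\R^2_+)}$. Conversely, each $f\in L^2(\R)$ with $[f]<\infty$ is the trace of such a $g$ with $\|\nabla g\|_{L^2(\R^2_+)}\lesssim[f]$.

To apply this to the half-strip $S:=(0,\infty)\times(0,1)$, define $T:\overline{\R^2_+}\to\R^2\setminus S$ by
\[
T(s,r):=\begin{cases}(-s-2r,\,-r),&s\le-r,\\(-r,\,s),&-r\le s\le1+r,\\(s-1-2r,\,1+r),&s\ge1+r.\end{cases}
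\]
For each $r\ge0$, the curve $T(\cdot,r)$ runs along the boundary of $(-r,\infty)\times(-r,1+r)$. Hence $T$ is a homeomorphism. Its three affine pieces have determinant one, so
\begin{equation}\label{eq:T}
\|\nabla(g\circ T)\|_{L^2(\R^2_+)}\sim\|\nabla g\|_{L^2(\R^2\setminus S)} .
\end{equation}
The map $\Gamma:=T(\cdot,0)$ parametrizes $\partial S$ by arc length. Explicitly, $\Gamma(-t)=(t,0)$ and $\Gamma(1+t)=(t,1)$ for $t\ge0$, and $\Gamma(s)=(0,s)$ for $s\in[0,1]$.

\medskip\noindent\textbf{Slicing.}
Let $J(u)<\infty$. For $a\in(0,L)$ and $s\in(0,1)$ the point $(a+\frac s2,s)$ lies in $\Omega$, and we set
\[
v_a(s):=(u_1+2u_2)(a+\tfrac s2,s),\qquad d_a(s):=\dist(v_a'(s),K_0).
\]
For almost every $a$ we have $v_a\in W^{1,2}((0,1))$, with end values given by the traces of $u$, and
\[
v_a'(s)=(\tfrac12e_{11}+2e_{12}+2e_{22})(a+\tfrac s2,s),\qquad e_{ij}:=e(u)_{ij}.
\]
This linear function of the strain maps $K$ onto $K_0$. Fubini's theorem and the slicing of $BV$ functions \cite[Section 3.11]{AFP} therefore give
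\begin{equation}\label{eq:slice}
\int_0^L\Big(\|d_a\|^2_{L^2((0,1))}+\eps|Dv_a'|((0,1))\Big)\dd a\lesssim J(u).
\end{equation}

\section{Upper bound}
\subsection{Explicit constructions}
All competitors have the form $u=(w,0)$ and are even about $\{x_1=L\}$. For a Lipschitz function $w$ on the closure of $\Omega':=(0,L)\times(0,1)$ let
\[
E(w):=\int_{\Omega'}\big[(\partial_1w)^2+\dist^2(\partial_2w,K_0)\big]\dd x+\eps|D^2w|(\Omega')+\eps\|\partial_1w\|_{L^\infty(\Omega')} .
\]
We call the integral the elastic energy of $w$. Since $D_1\partial_2w=D_2\partial_1w$, on any rectangle with sides parallel to the axes we have
\begin{equation}\label{eq:var}
|D^2w|\lesssim\int\Var\big(\nabla w(x_1,\cdot)\big)\dd x_1+\int\Var\big(\partial_1w(\cdot,x_2)\big)\dd x_2,
\end{equation}
where $\Var$ is the essential variation. The first lemma takes care of the austenite.

\begin{lmm}[Extension]\label{lem:ext}
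Let $f:\R\to\R$ be Lipschitz with compact support.
\begin{itemize}
\item[(i)] If $f=w\circ\Gamma$ on $[-L,1+L]$, then $\min J\lesssim E(w)+\mu[f]^2$.
\item[(ii)] If $\|f\|_\infty\le A$, $\|f'\|_\infty\le A/r$, $\|f'\|_1\le V$ and $\|f\|_1\le VR$, then $[f]^2\lesssim AV\ln(3+R/r)$.
\end{itemize}
\end{lmm}
\begin{proof}
(i) Let $g$ be the extension of $f$ given by the trace theorem. Continue $w$ by $g\circ T^{-1}$ on $\{x_1<L\}\setminus S$, and reflect evenly across $\{x_1=L\}$. By \eqref{eq:T}, the austenite contributes at most $c\mu[f]^2$ to $J((w,0))$. The last term of $E$ pays for the jump of $\partial_1w$ on the line of reflection.

(ii) Bounding $f(\cdot+h)-f$ once in $L^\infty$ and once in $L^1$ gives
\[
\omega_f(h)\le AV\min\{2,h/r\}\min\{h,2R\}.
\]
The integrals of $\omega_f(h)/h^2$ over $(0,r)$, $(r,r+R)$ and $(r+R,\infty)$ are therefore at most $AV$, $2AV\ln(1+R/r)$ and $4AV$.
\end{proof}

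By a \emph{trapezoid} we mean a function that rises affinely from $0$ to $\theta$, possibly stays constant for a while, and returns affinely to $0$. If both flanks have width at least $r$ and the support has length at most $R$, then (ii) gives
\begin{equation}\label{eq:trap}
[f]^2\lesssim\theta^2\ln(3+R/r).
\end{equation}
For $\alpha\ge1$ let $b_\alpha(t):=\theta\min\{1,(t/\alpha-1)_+\}$, which rises from $0$ to $\theta$ on $[\alpha,2\alpha]$. On $[-L,1+L]$, the function $b_\alpha(\cdot-1)$ agrees with a trapezoid $f_\alpha$ with flanks of width $\alpha$ and a plateau of length $L$. Thus
\begin{equation}\label{eq:falpha}
[f_\alpha]^2\lesssim\theta^2\ln(3+L/\alpha).
\end{equation}

Inside the nucleus we use two building blocks. The first is a layer of the minority variant along the upper boundary.

\begin{lmm}[Single layer]\label{lem:layer}
Let $b:[0,\infty)\to[0,\theta]$ be continuous with at most four affine pieces. Assume that $|b'|\le1$ and that $b=\theta$ on $[\beta,\infty)$ for some $\beta\ge1$. Then
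\[
w_b(x):=\min\{\theta x_2,\ b(x_1)+(1-\theta)(1-x_2)\}
\]
satisfies $w_b(\cdot,0)=0$, $w_b(\cdot,1)=b$ and $E(w_b)\lesssim\theta\int_0^\infty(b')^2\dd t+\eps\beta$.
\end{lmm}
\begin{proof}
The gradient of $w_b$ equals $(b',\theta-1)$ in the layer $\{x_2>1-\theta+b(x_1)\}$ and $(0,\theta)$ below it. The layer has thickness at most $\theta$ and is contained in $\{x_1<\beta\}$. On a vertical line $\nabla w_b$ jumps at most once, and only if $x_1<\beta$. On a horizontal line $\partial_1w_b$ has a bounded number of bounded jumps. Now use \eqref{eq:var}.
\end{proof}

The second block is a laminate with $N$ layers, which branches within a fraction $\sigma$ of each period.

\begin{lmm}[Branching]\label{lem:branch}
Let $N\ge1$ be an integer, $\sigma\in[\theta,1]$ and $\lambda\ge\frac12$. There is a Lipschitz function $w$ on $[0,\lambda]\times[0,1]$ which vanishes for $x_2\in\{0,1\}$ and has the following properties.
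\begin{itemize}
\item[(i)] $|\nabla w|\lesssim1$ and $|D^2w|((0,\lambda)\times(0,1))\lesssim N\lambda$.
\item[(ii)] Its elastic energy on $(0,\lambda)\times(0,1)$ is at most $c\sigma\theta^2/(N^2\lambda)$, and is zero if $\sigma=\theta$.
\item[(iii)] The function $f:=w(0,\cdot)$, extended by zero, satisfies $[f]^2\lesssim\theta^2N^{-1}\ln(3+1/\sigma)$, and $f=0$ if $\sigma=1$.
\item[(iv)] If $N=1$, then $w(\lambda,x_2)=\min\{\theta x_2,(1-\theta)(1-x_2)\}$.
\end{itemize}
\end{lmm}
\begin{proof}
Call the intervals $(\frac{j-\sigma}N,\frac jN)$, $1\le j\le N$, the bands. For $i\ge0$ divide each band into $2^i$ equal cells. Let $\chi_i$ be the indicator of the set formed by the uppermost subinterval of length $t_i:=2^{-i}\theta/N$ of every cell. Let $\chi_\infty$ equal $\theta/\sigma$ on the bands and $0$ elsewhere. For $0\le i\le\infty$ put
\[
P_i(y):=\int_0^y(\theta-\chi_i)\dd s.
\]
On a cell of generation $i$, the functions $\chi_i$, $\chi_{i+1}$ and $\chi_\infty$ all have mass $t_i$, and $\chi_{i+1}$ arises from $\chi_i$ by moving half of this mass downwards. Hence all $P_i$ agree outside the bands, they vanish at the points $j/N$, and
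\begin{equation}\label{eq:P}
P_{i+1}\le P_i\le P_{i+1}+t_i,\qquad|P_i-P_\infty|\le t_i .
\end{equation}
Let $\lambda_i:=3^{-i}\lambda$, and let $n$ be the first index with $t_n\ge\lambda_n$. The ratios $t_i/\lambda_i$ start at a value at most $1$ and grow by the factor $\frac32$. Hence $\sum_{i\le n}t_i/\lambda_i\lesssim1$. Define
\[
w(x):=\begin{cases}
\min\Big\{P_i(x_2),\ P_{i+1}(x_2)+t_i\dfrac{x_1-\lambda_{i+1}}{\lambda_i-\lambda_{i+1}}\Big\},&\lambda_{i+1}\le x_1\le\lambda_i,\ \ 0\le i<n,\\[3mm]
P_\infty(x_2)+\dfrac{x_1}{\lambda_n}(P_n-P_\infty)(x_2),&0\le x_1\le\lambda_n .
\end{cases}
\]
By \eqref{eq:P}, $w$ is continuous and $w(\lambda_i,\cdot)=P_i$ for $i\le n$. This gives (iv).

Number the strips in this definition by $i=0,\dots,n$. In the $i$-th strip $|\partial_1w|\lesssim t_i/\lambda_i$ and $|\partial_2w|\le1$. There $\nabla w$ has variation at most $c2^iN$ along a vertical line, and $w$ has at most two affine pieces along a horizontal line. By \eqref{eq:var},
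\[
|D^2w|\lesssim\sum_{i\le n}\big(2^iN\lambda_i+t_i/\lambda_i\big)\lesssim N\lambda,
\]
which is (i).

If $x_2$ is outside the bands, then $\nabla w=(0,\theta)$. For $i<n$ we have $\partial_2w\in K_0$ almost everywhere in the $i$-th strip. In the last strip $\dist(\partial_2w,K_0)\le1\le t_n/\lambda_n$. The elastic energy is thus at most
\[
c\sum_{i\le n}\sigma\lambda_i(t_i/\lambda_i)^2\le c\,\frac{\sigma\theta^2}{N^2\lambda}\sum_{i\ge0}(3/4)^i .
\]
If $\sigma=\theta$, all $P_i$ coincide and $w=P_0(x_2)$ has no elastic energy. This proves (ii).

Finally $w(0,\cdot)=P_\infty$, which vanishes for $\sigma=1$. Lemma \ref{lem:ext}(ii) with $A=\theta/N$, $r=\sigma/N$, $V=2\theta$ and $R=1/N$ gives (iii).
\end{proof}

\begin{thrm}[Upper bound]\label{th:ub}
We have $\min J\lesssim\calI_j$ for $j=1,\dots,8$.
\end{thrm}
\begin{proof}
For $j\ge2$ we specify $w$ and $f$ and apply Lemma \ref{lem:ext}(i). Functions defined on a longer strip are restricted to $\Omega'$.

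\smallskip\noindent(1) \emph{Constant.} We have $J(0)=\theta^2L$.

\smallskip\noindent(2) \emph{Affine.} Take $w=\theta x_2$, so that $E(w)=0$. For $f$ take the trapezoid with flanks of width $1$ and plateau $[1,1+L]$, and use \eqref{eq:trap}.

\smallskip\noindent(3) \emph{Linear interpolation.} If $\mu\le1$, then $\calI_2\le\calI_3$. Otherwise take $w=b_\mu(x_1)x_2$ and $f=f_\mu$. Then $E(w)\lesssim\mu\theta^2+\theta^2/\mu+\eps\theta+\eps\theta/\mu\lesssim\mu\theta^2+\eps\theta$, and \eqref{eq:falpha} bounds $[f]^2$.

\smallskip\noindent(4) \emph{Single truncated branching.} If $\ell\le1$, then $\calI_2\le\calI_4$. Otherwise let $\sigma$ be the point of $[\theta,1]$ closest to $\mu\ell$, and let $\alpha:=\max\{\ell,\eps^{-1/2}\theta^{3/2}\}$. For $x_1\le\ell$ use Lemma \ref{lem:branch} with $N=1$ and $\lambda=\ell$. For $x_1\ge\ell$ use Lemma \ref{lem:layer} with $b=b_\alpha$. The two functions agree at $x_1=\ell$, and the jump of the gradient there costs at most $c\eps$. Since $\sigma=\theta$ or $\sigma\le\mu\ell$, the branched part has elastic energy at most $c\mu\theta^2$. Hence
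\[
E(w)\lesssim\mu\theta^2+\theta^3/\alpha+\eps\alpha\lesssim\mu\theta^2+\eps^{1/2}\theta^{3/2}.
\]
Let $f$ be the sum of $f_\alpha$ and the function in Lemma \ref{lem:branch}(iii). As $\alpha\ge\ell$ and $1/\sigma\le1+1/(\mu\ell)$, we get $[f]^2\lesssim\theta^2\ln(3+L/\ell)+\theta^2\ln(3+1/(\mu\ell))$.

\smallskip\noindent(5) \emph{Corner laminate.} Let $\gamma:=1+\theta/\mu$. If $\ell\le\gamma$, then $L\le\gamma L/\ell$, and \eqref{eq:log} gives $\calI_2\lesssim\calI_5$. Otherwise use Lemma \ref{lem:layer} with $b(t)=\theta(1-t/\gamma)_++b_\ell(t)$. Then $E(w_b)\lesssim\theta^3/\gamma+\eps\ell\lesssim\mu\theta^2$. Let $f$ be the sum of $f_\ell$ and the trapezoid with flanks $[0,1]$ and $[1,1+\gamma]$. This gives $[f]^2\lesssim\theta^2\ln(3+L/\ell)+\theta^2\ln(3+\gamma)$.

\smallskip\noindent(6)--(8) \emph{Branching, laminate and two-scale branching.} Lemma \ref{lem:branch} with $\lambda=L$ yields
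\[
\min J\lesssim\eps NL+\frac{\sigma\theta^2}{N^2L}\mathbf 1_{\{\sigma>\theta\}}+\frac{\mu\theta^2}N\ln\Big(3+\frac1\sigma\Big)\mathbf 1_{\{\sigma<1\}} .
\]
For $\calI_6$ take $\sigma=1$ and $N=\lceil\theta^{2/3}\eps^{-1/3}L^{-2/3}\rceil$. For $\calI_7$ take $\sigma=\theta$ and $N=\lceil(\frac\ell L\ln(3+\theta^{-2}))^{1/2}\rceil$. For $\calI_8$ take $N=\lceil(\frac\ell L\ln(3+Y))^{1/2}\rceil$, and let $\sigma$ be the point of $[\theta,1]$ closest to $Y^{-1/2}=\mu(\ell L)^{1/2}$. With this last choice $\ln(3+1/\sigma)\lesssim\ln(3+Y)$. Moreover $\sigma>\theta$ implies $\sigma\le\mu LN$, so the middle term is at most $\mu\theta^2/N$.
\end{proof}

\subsection{Comments on the scaling law}
The constructions suggest which quantity the lower bound should follow. It is the relative shift $u_1(t,1)-u_1(t,0)$ of the two long sides of the nucleus. Where the shift has size $\theta$, the austenite is strained far from the nucleus, and this gives the logarithms involving $L$. Where it is small, the nucleus pays for interfaces or for elastic strain. A transition between these two states costs $\eps\theta$ in $\calI_3$ and $\eps^{1/2}\theta^{3/2}$ in $\calI_4$. At the short side there is a further choice. The minority phase either reaches that side, as in $\calI_4,\calI_6,\calI_7,\calI_8$, or leaves through a long side first, as in $\calI_5$. That none of the eight regimes is redundant is shown in \cite[Section 2.2]{CDMZ}.

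\section{Lower bound}
Subsection \ref{sec:far} measures the set on which the shift is small and derives the far-field logarithm. Subsection \ref{sec:hor} shows that the shift can vary only slowly. Subsection \ref{sec:micro} treats the microstructure, and Subsection \ref{sec:concl} combines the three results.

We fix $u$ with $J:=J(u)<\infty$ and write
\[
\calE:=\frac J{\mu\theta^2},\qquad\mu_*:=\min\{\mu,1\},\qquad\kappa:=\min\{\eps,\mu_*\theta^2\}.
\]
Apply Korn's inequality on $\{x_1<0\}$, $\{x_2<0\}$ and $\{x_2>1\}$. The first half-plane meets each of the others in a set of infinite measure, so the three skew-symmetric matrices coincide. Subtracting the corresponding linear map from $u$ does not change $J$. We may therefore assume
\begin{equation}\label{eq:out}
\int_{\R^2\setminus S}|\nabla u|^2\dd x\lesssim\frac J\mu .
\end{equation}
Let $f=(f_1,f_2):=u\circ\Gamma$ and $\omega:=\omega_f$. By \eqref{eq:T}, the trace theorem and \eqref{eq:omega},
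\begin{equation}\label{eq:tr}
\int_0^\infty\frac{\omega(h)}{h^2}\dd h\lesssim\frac J\mu,\qquad\omega(h)\lesssim\frac{hJ}\mu .
\end{equation}
Both wells have zero diagonal, so
\begin{equation}\label{eq:diag}
\int_\Omega\big[(\partial_1u_1)^2+(\partial_2u_2)^2\big]\dd x\le J .
\end{equation}
The shift and its averages are denoted by
\[
U(t):=u_1(t,1)-u_1(t,0)=f_1(1+t)-f_1(-t),\qquad\bar U_k:=\frac1k\int_0^kU\dd t .
\]
The interfacial energy will enter mainly through the following observation.

\begin{lmm}\label{lem:one}
If $I$ is a bounded open interval and $g\in BV(I)$ satisfies $|Dg|(I)\le\frac13$, then
\[
\dist\Big(\frac1{|I|}\int_Ig\dd s,\ K_0\Big)\le\frac2{|I|}\int_I\dist(g,K_0)\dd s .
\]
\end{lmm}
\begin{proof}
Either $g\ge\theta-\frac23$ almost everywhere, or $g\le\theta-\frac13$ almost everywhere. In the first case $|g-\theta|\le2\dist(g,K_0)$, and in the second $|g-(\theta-1)|\le2\dist(g,K_0)$. Now take averages.
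\end{proof}

\subsection{A lower bound from the far field}\label{sec:far}
\begin{prpstn}\label{prop:far}
There is a universal $\eta_1>0$ such that $J\le\eta_1\kappa L$ implies
\[
\calE\gtrsim\ln\Big(3+\frac{\kappa L}{\mu\theta^2}\Big)\qquad\text{and}\qquad J\gtrsim\min\{\eps\theta,\calI_2\}.
\]
\end{prpstn}
In particular $J>0$. The proof rests on three properties of the shift.

\begin{lmm}[The shift]\label{lem:U}
The following estimates hold.
\begin{itemize}
\item[(i)] $\displaystyle\int_0^L\frac{U(t)^2}{1+t}\dd t\lesssim J/\mu$.
\item[(ii)] $|\{t\in(0,L):|U(t)|\le\theta/2\}|\lesssim J/\kappa$.
\item[(iii)] $|U(t)-U(t')|\le J/\eps$ for almost all $t,t'\in(0,L)$.
\end{itemize}
\end{lmm}
\begin{proof}
(i) Let $C_t\subset\R^2_+$ be the semicircle with centre $(\frac12,0)$ and radius $t+\frac12$. Its end points are $(-t,0)$ and $(1+t,0)$, so
\[
U(t)^2\le\pi(1+t)\int_{C_t}|\nabla(u_1\circ T)|^2\dd\mathcal H^1 .
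\]
Divide by $1+t$, integrate in $t$, and use \eqref{eq:T} and \eqref{eq:out}.

(ii) The function $\rho(t):=v_t(1)-v_t(0)-U(t)$ equals
\[
(u_1+2u_2)(t+\tfrac12,1)-(u_1+2u_2)(t,1)+2\big[u_2(t,1)-u_2(t,0)\big].
\]
By \eqref{eq:tr} and \eqref{eq:diag}, $\|\rho\|^2_{L^2((0,L))}\lesssim\omega(\frac12)+J\lesssim J/\mu_*$. Together with \eqref{eq:slice} and Chebyshev's inequality, this shows that
\[
|Dv_t'|((0,1))\le\tfrac13,\qquad\|d_t\|_{L^2}\le\tfrac\theta8,\qquad|\rho(t)|<\tfrac\theta4
\]
for all $t\in(0,L)$ outside a set of measure at most $cJ/\kappa$. For such $t$, Lemma \ref{lem:one} gives $\dist(v_t(1)-v_t(0),K_0)\le\theta/4$. Both elements of $K_0$ have modulus at least $\theta$, so $|U(t)|>\theta/2$.

(iii) Since $U(t)=\int_0^1\partial_2u_1(t,s)\dd s$, we have $|DU|((0,L))\le|D^2u|(\Omega)\le J/\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:far}]
Let $p$ be the measure in Lemma \ref{lem:U}(ii). For small $\eta_1$ we have $p\le L/2$. As $1/(1+t)$ is decreasing and $L\ge\frac12$, Lemma \ref{lem:U}(i) gives
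\[
\calE\gtrsim\int_p^L\frac{\mathrm dt}{1+t}=\ln\frac{1+L}{1+p}\ge\ln\frac65 .
\]
Put $q:=\mu\theta^2/\kappa\ge1$. Then $1+p\lesssim1+q\calE\lesssim q\calE$, so by \eqref{eq:log}
\[
\ln\Big(3+\frac Lq\Big)\lesssim\ln(3+\calE)+\ln\Big(3+\frac{1+L}{1+p}\Big)\lesssim\calE .
\]
This is the first claim. For the second, suppose that $J\le\eps\theta/4$. Since $|U|>\theta/2$ on a set of positive measure, Lemma \ref{lem:U}(iii) gives $|U|\ge\theta/4$ almost everywhere in $(0,L)$. Lemma \ref{lem:U}(i) then yields $J\gtrsim\calI_2$.
\end{proof}

\subsection{A lower bound from the long sides}\label{sec:hor}
The next result bounds the cost of changing the shift, first somewhere along the nucleus and then starting from its left end.

\begin{prpstn}\label{prop:hor}
The following statements hold.
\begin{itemize}
\item[(i)] If $\mu\le1$ and $\eps\le\mu\theta^2$, then $J\gtrsim\min\{\eps L,\ \calI_2,\ \eps^{1/2}\theta^{3/2}\}$.
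\item[(ii)] Let $c_1>0$. If $\calE\ge c_1$ and $|\bar U_k|\ge c_1\theta$ for some $k\in[c_1\theta,\frac14]$, then
\[
\calE\gtrsim\ln(3+\min\{L,\theta/\mu\}),
\]
with a constant depending only on $c_1$.
\end{itemize}
\end{prpstn}

For both parts we replace $U$ by a function with square-integrable derivative.

\begin{lmm}[Regularized shift]\label{lem:m}
Let $\mu\le1$ and $0<\delta\le\frac12$. There are $m\in W^{1,2}((0,L))$ and $\rho\in L^2((0,L))$ such that
\begin{equation}\label{eq:m}
\int_0^L(m')^2\dd t\le\frac{2J}\delta,\qquad|U-m|\le\delta+\rho,\qquad\int_0^L\rho^2\dd t\lesssim\frac{\delta J}\mu .
\end{equation}
Moreover,
\begin{equation}\label{eq:mfar}
\int_0^L\frac{(|m|-\delta)_+^2}{1+t}\dd t\lesssim\frac J\mu .
\end{equation}
\end{lmm}
\begin{proof}
Define
\[
m(t):=\frac1\delta\int_0^\delta\big[u_1(t+\tfrac s2,1-s)-u_1(t+\tfrac s2,s)\big]\dd s .
\]
The bound on $m'$ follows from \eqref{eq:diag}. For $s\in(0,\delta)$ we write
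\[
u_1(t+\tfrac s2,s)-u_1(t,0)=\int_0^sv_t'(y)\dd y-2\big[u_2(t+\tfrac s2,s)-u_2(t,0)\big].
\]
The integral has modulus at most $s+s^{1/2}\|d_t\|_{L^2}$. We estimate the bracket by passing through the point $(t+\frac s2,0)$. As a function of $t\in(0,L)$, its squared $L^2$ norm is then at most $2sJ+2\omega(s/2)\lesssim sJ/\mu$. Recalling \eqref{eq:slice}, we obtain
\[
|u_1(t+\tfrac s2,s)-u_1(t,0)|\le s+\rho_s(t),\qquad\|\rho_s\|^2_{L^2((0,L))}\lesssim sJ/\mu .
\]
The same bound holds for $u_1(t+\frac s2,1-s)-u_1(t,1)$. There one uses $s\mapsto(u_1-2u_2)(t+\frac s2,1-s)$, whose derivative $\frac12e_{11}-2e_{12}+2e_{22}$ also has modulus at most $1+c\dist(e(u),K)$. Averaging the two bounds over $s\in(0,\delta)$ proves \eqref{eq:m}. Finally $(|m|-\delta)_+\le|U|+\rho$, so \eqref{eq:mfar} follows from Lemma \ref{lem:U}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hor}]
(i) Here $\kappa=\eps$. Take $\delta=\theta/16$. Wherever $|m|\le\theta/4$, we have $|U|\le\theta/2$ or $\rho\ge\theta/8$. By Lemma \ref{lem:U}(ii) and \eqref{eq:m},
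\[
|\{|m|\le\theta/4\}|\lesssim\frac J\eps+\frac J{\mu\theta^2}\lesssim\frac J\eps .
\]
If $|m|\le\theta/4$ everywhere, this gives $J\gtrsim\eps L$. If $|m|\ge\theta/8$ everywhere, \eqref{eq:mfar} gives $J\gtrsim\calI_2$. In the remaining case there is, by continuity, an interval $I\subset\{|m|\le\theta/4\}$ across which $|m|$ changes by $\theta/8$. Then
\[
\theta^2\lesssim|I|\int_I(m')^2\dd t\lesssim\frac J\eps\cdot\frac J\theta ,
\]
that is, $J\gtrsim\eps^{1/2}\theta^{3/2}$.

(ii) In this part constants may depend on $c_1$. Let $R:=\min\{L,(\theta/\mu)^{1/3}\}$. By \eqref{eq:log} it suffices to prove $\calE\gtrsim\ln(3+R)$, and we may assume $R>1$. Then $\mu<1$, and Lemma \ref{lem:m} applies with $\delta=\theta/R$. For $t\in(0,R)$, comparing $m(t)$ with the mean of $m$ over $(0,k)$ gives
\[
|m(t)-\bar U_k|+\delta\lesssim\Big(\frac{RJ}\delta\Big)^{1/2}+\Big(\frac{\delta J}{\mu k}\Big)^{1/2}+\delta\lesssim\theta\Big(\frac\calE R\Big)^{1/2}.
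\]
The last step uses $R^3\le\theta/\mu$ for the first term, $k\gtrsim\theta$ for the second, and $\calE\gtrsim1$ for the third. Hence either $\calE\gtrsim R$, or $|m|-\delta\ge c_1\theta/2$ on $(0,R)$. In the latter case \eqref{eq:mfar} gives $\calE\gtrsim\ln(1+R)$. Both alternatives imply the claim.
\end{proof}

\subsection{A lower bound from the microstructure}\label{sec:micro}
In this subsection we fix a length $\Lambda$ and a positive integer $N$ with
\begin{equation}\label{eq:LN}
\frac12\le\Lambda\le L,\qquad N\ge\frac J{\eps\Lambda},\qquad\text{and set}\qquad X:=\frac{\theta^2}{N^2\Lambda J}.
\end{equation}
One may think of $N$ as a bound on the mean number of interfaces met by the slices with $a\in(0,\Lambda)$.

\begin{prpstn}\label{prop:micro}
There is a universal $\eta_2>0$ such that, if $J\le\eta_2\mu_*\theta^2\Lambda$, at least one of the following holds:
\begin{itemize}
\item[(a)] $X\lesssim1$;
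\item[(b)] $N\calE\gtrsim\ln(3+\min\{1/\theta,X\})$;
\item[(c)] $\calE\gtrsim\ln(3+\min\{L,\theta/\mu\})$.
\end{itemize}
\end{prpstn}

We measure the oscillation of the slices at scale $h$ by
\[
\tau(h):=\frac{\omega(h/2)+\Lambda J}h .
\]
By \eqref{eq:omega} and \eqref{eq:tr},
\begin{equation}\label{eq:tau}
\omega(h)\le4h\tau(h),\qquad\tau(Nh)\le N\tau(h),\qquad\tau(h)\lesssim\frac J\mu+\frac{\Lambda J}h .
\end{equation}
The next lemma is the core of the proof. A slice with few interfaces rises with slope $\theta$ in the majority variant. Unless this rise shows up in the shift, it must be undone on a small set, and that forces $\tau$ to be large.

\begin{lmm}[Difference quotients]\label{lem:key}
There is a universal $c_0\in(0,\frac14]$ such that the following holds. If $0<h\le c_0/N$ and $k\le\frac14$ is a positive integer multiple of $h$, then
\begin{equation}\label{eq:key}
\theta\lesssim|\bar U_k|+\tau(k)^{1/2}+\big(N\tau(h)\big)^{1/2}+\frac{\tau(h)}h+\Big(\frac J{\mu_*\Lambda}\Big)^{1/2}.
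\end{equation}
\end{lmm}
\begin{proof}
On $Q:=(0,\Lambda)\times(0,1-h)$ consider
\[
z(a,s):=\frac{v_a(s+h)-v_a(s)}h ,
\]
and write $\langle g\rangle:=\Lambda^{-1}\int_Qg\dd a\dd s$. With $k=jh$, define the weight
\[
\phi(s):=\frac1j\sum_{i=0}^{j-1}\mathbf 1_{(ih,\,1-(i+1)h)}(s).
\]
Then $0\le\phi\le1$ and $\langle\phi\rangle=1-k\ge\frac34$. The integral of $z(a,\cdot)$ over $(ih,1-(i+1)h)$ equals the mean of $v_a(1-s)-v_a(s)$ over $s\in(ih,(i+1)h)$. Therefore
\begin{equation}\label{eq:phi}
\langle z\phi\rangle=\frac1{\Lambda k}\int_0^\Lambda\int_0^k\big[v_a(1-s)-v_a(s)\big]\dd s\dd a .
\end{equation}

\noindent\textbf{Step 1: A pointwise inequality.}
For $y\in\R$ and $d:=\dist(y,K_0)$ we have
\begin{equation}\label{eq:point}
\theta\le y+4y^2+5d .
\end{equation}
This is clear if $d=|y-\theta|$. If $d=|y+1-\theta|$, then $\theta\le y+1+d$. In this case also $\frac12\le1-\theta\le|y|+d\le y^2+\frac14+d$, which means $1\le4y^2+4d$. Adding the two inequalities proves \eqref{eq:point}.

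Let $B:=\{(a,s)\in Q:|Dv_a'|((s,s+h))>\frac13\}$. By Fubini's theorem, \eqref{eq:slice} and \eqref{eq:LN},
\[
\langle\mathbf 1_B\rangle\le\frac{3h}\Lambda\int_0^\Lambda|Dv_a'|((0,1))\dd a\lesssim Nh .
\]
We fix $c_0$ so small that this forces $\langle\mathbf 1_B\rangle\le\frac14$. Outside $B$, Lemma \ref{lem:one} gives $\dist(z,K_0)\le\frac2h\int_s^{s+h}d_a$. By \eqref{eq:slice} it follows that $\langle\dist(z,K_0)\mathbf 1_{Q\setminus B}\rangle\lesssim(J/\Lambda)^{1/2}$.

Now apply \eqref{eq:point} with $y=z$, multiply by $\phi$, and integrate over $Q\setminus B$. Since $|\langle z\phi\mathbf 1_B\rangle|\le\langle\mathbf 1_B\rangle^{1/2}\langle z^2\rangle^{1/2}$, we obtain
\begin{equation}\label{eq:step1}
\frac\theta2\le\langle z\phi\rangle+c\big(Nh\langle z^2\rangle\big)^{1/2}+4\langle z^2\rangle+c\Big(\frac J\Lambda\Big)^{1/2}.
\end{equation}

\noindent\textbf{Step 2: Passing to the boundary.}
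Transport $u_1$ horizontally to the left side and $u_2$ vertically to the lower side. This gives
\begin{equation}\label{eq:dec}
v_a(s)=f_1(s)+2f_2(-a-\tfrac s2)+r_a(s),
\end{equation}
where
\[
r_a(s):=\int_0^{a+s/2}\partial_1u_1(t,s)\dd t+2\int_0^s\partial_2u_2(a+\tfrac s2,t)\dd t .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:diag} and $\Lambda\ge\frac12$,
\begin{equation}\label{eq:r}
\frac1\Lambda\int_0^\Lambda\int_0^1r_a(s)^2\dd s\dd a\lesssim\Big(\Lambda+\frac12\Big)J+\frac J\Lambda\lesssim\Lambda J .
\end{equation}
We take differences in \eqref{eq:dec}, integrating the $f_1$ term first in $s$ and the $f_2$ term first in $a$. The result is
\begin{equation}\label{eq:step2}
\langle z^2\rangle\lesssim\frac{\omega(h)+\Lambda^{-1}\omega(h/2)+\Lambda J}{h^2}\lesssim\frac{\tau(h)}h .
\end{equation}

\noindent\textbf{Step 3: The linear term.}
Insert \eqref{eq:dec} into \eqref{eq:phi}. By \eqref{eq:r}, the contribution of $r_a$ has modulus at most $c(\Lambda J/k)^{1/2}\le c\,\tau(k)^{1/2}$. The two arguments of $f_2$ differ by $\frac12-s$. Integrating first in $a$ and using \eqref{eq:tr}, we bound the contribution of $f_2$ by $c(J/(\mu\Lambda))^{1/2}$. The contribution of $f_1$ is
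\[
\frac1k\int_{1-k}^1f_1\dd s-\frac1k\int_0^kf_1\dd s,\qquad\text{whereas}\qquad\bar U_k=\frac1k\int_1^{1+k}f_1\dd s-\frac1k\int_{-k}^0f_1\dd s .
\]
Corresponding intervals are translates of each other by $k$. The two expressions therefore differ by at most $2(\omega(k)/k)^{1/2}\le4\tau(k)^{1/2}$. Altogether,
\[
|\langle z\phi\rangle|\lesssim|\bar U_k|+\tau(k)^{1/2}+\Big(\frac J{\mu\Lambda}\Big)^{1/2}.
\]
Inserting this and \eqref{eq:step2} into \eqref{eq:step1} proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:micro}]
Let $M:=\min\{1/\theta,X^{1/2}\}$. The number $\eta_2\le\frac14$ is fixed below, and until then the implicit constants do not depend on it. If $X<1/\eta_2$, then (a) holds. We therefore assume $X\ge1/\eta_2$, so that $M\ge2$. If $N\calE>\eta_2\ln M$, then (b) holds. We therefore also assume $N\calE\le\eta_2\ln M$, and we prove (c).

The interval $[c_0/(NM),c_0/N]$ has measure $\ln M$ with respect to $\mathrm dh/h$. By \eqref{eq:tr} it contains a point $h$ with
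\[
\frac{\omega(h/2)}h\lesssim\frac J{\mu\ln M}\le\frac{\eta_2\theta^2}N .
\]
For this $h$ we also have $\Lambda J/h\lesssim NM\Lambda J=M\theta^2/(NX)\le\eta_2^{1/2}\theta^2/N$. Since $Nh\ge c_0/M\ge c_0\theta$, it follows that
\begin{equation}\label{eq:small}
N\tau(h)\lesssim\eta_2^{1/2}\theta^2,\qquad\frac{\tau(h)}h\lesssim\eta_2^{1/2}\theta .
\end{equation}
For small $\eta_2$, the last three terms of \eqref{eq:key} can thus be absorbed into the left-hand side. We are left with
\begin{equation}\label{eq:red}
\theta\lesssim|\bar U_k|+\tau(k)^{1/2}\qquad\text{for every positive integer multiple $k\le\tfrac14$ of $h$.}
\end{equation}

We use this for two values of $k$. First choose a multiple $k\in[\frac18,\frac14]$. By Lemma \ref{lem:U}(i) and \eqref{eq:tau}, we get $\theta^2\lesssim J/\mu+\Lambda J$. As $\Lambda J\le\theta^2/X\le\eta_2\theta^2$, this gives $\calE\gtrsim1$ for small $\eta_2$.

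Next choose $k=Nh\in[c_0\theta,\frac14]$. By \eqref{eq:tau} and \eqref{eq:small}, $\tau(k)\le N\tau(h)\lesssim\eta_2^{1/2}\theta^2$. For small $\eta_2$, \eqref{eq:red} then gives $|\bar U_k|\gtrsim\theta$. We fix $\eta_2$ accordingly, and Proposition \ref{prop:hor}(ii) yields (c).
\end{proof}

\subsection{Conclusion of the lower bound}\label{sec:concl}
\begin{thrm}[Lower bound]\label{th:lb}
Every $u\in W^{1,2}_\loc(\R^2;\R^2)$ satisfies $J(u)\gtrsim\calI$.
\end{thrm}
\begin{proof}
We may assume $J<\infty$, and it suffices to show $J\gtrsim\calI_j$ for some $j$. Fix a universal $\eta\in(0,1)$ smaller than $\eta_1$, $\eta_2$ and the constant in the lower bound of Proposition \ref{prop:hor}(i). If $J\ge\eta\mu_*\theta^2L$, then $J\gtrsim\calI_1$ for $\mu\ge1$ and $J\gtrsim\calI_2$ for $\mu\le1$. From now on let $J<\eta\mu_*\theta^2L$.

\medskip\noindent\textbf{Case 1: $J\ge\eta\eps L$.}
Apply Proposition \ref{prop:micro} with $\Lambda=L$ and $N=\lceil J/(\eps L)\rceil\sim J/(\eps L)$. In terms of $y:=J/(\mu\eps\theta^2L)^{1/2}$ we have
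\[
N\calE\sim y^2,\qquad X\sim\frac{\eps^2\theta^2L}{J^3}=\frac{Y^{1/2}}{y^3}.
\]
If (a) holds, then $J\gtrsim\eps^{2/3}\theta^{2/3}L^{1/3}$. Together with $J\gtrsim\eps L$ this gives $J\gtrsim\calI_6$.

If (b) holds with $X\ge1/\theta$, then $y^2\gtrsim\ln(3+\theta^{-2})$, and hence $J\gtrsim\calI_7$. If (b) holds with $X<1/\theta$, then $y^2\gtrsim\ln(3+X)\ge1$, and by \eqref{eq:log}
\[
\ln(3+Y)\lesssim\ln(3+X)+\ln(3+y^3)\lesssim y^2 .
\]
Hence $J\gtrsim\calI_8$.

If (c) holds, then $\calE\gtrsim1$. Since also $\calE\gtrsim L/\ell$ in the present case, we have $\calE\gtrsim\ln(3+L/\ell)$. Together with (c) this gives $J\gtrsim\min\{\calI_2,\calI_5\}$.

\medskip\noindent\textbf{Case 2: $J<\eta\eps L$.}
Now $J<\eta\kappa L$, so Proposition \ref{prop:far} applies. If $\kappa=\mu\theta^2$, it gives $J\gtrsim\calI_2$. If $\kappa=\theta^2$, its two estimates give $J\gtrsim\min\{\calI_2,\calI_3\}$. It remains to consider $\kappa=\eps$. Then $\ell\ge1$ and
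\begin{equation}\label{eq:Ll}
\calE\gtrsim\ln(3+L/\ell)\ge1 .
\end{equation}
For $\mu\ge1$ this already means $J\gtrsim\calI_5$, so let $\mu<1$. By Proposition \ref{prop:hor}(i) and the choice of $\eta$, either $J\gtrsim\calI_2$ or
\begin{equation}\label{eq:trans}
J\gtrsim\eps^{1/2}\theta^{3/2}.
\end{equation}
Assume \eqref{eq:trans}. Take $N=1$ and $\Lambda=\max\{\frac12,J/(\eta\eps)\}\le L$. Then $J\le\eta\eps\Lambda\le\eta\mu_*\theta^2\Lambda$, so Proposition \ref{prop:micro} applies. Since $J/\eps=\ell\calE\gtrsim1$, we have $\Lambda\sim J/\eps$. Consequently
\[
X\sim\frac{\eps\theta^2}{J^2}=\frac1{\mu\ell\calE^2},\qquad\text{and}\qquad X\lesssim\frac1\theta\quad\text{by \eqref{eq:trans}.}
\]
If (c) holds, then \eqref{eq:Ll} gives $J\gtrsim\min\{\calI_2,\calI_5\}$. If (a) or (b) holds, then $\calE\gtrsim\ln(3+X)$, because $\calE\gtrsim1$ and $X\lesssim1/\theta$. By \eqref{eq:log},
\[
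\ln\Big(3+\frac1{\mu\ell}\Big)\lesssim\ln(3+X)+\ln(3+\calE^2)\lesssim\calE .
\]
Combined with \eqref{eq:Ll} and \eqref{eq:trans}, this gives $J\gtrsim\calI_4$.
\end{proof}

\end{document}
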